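\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On locally distance sets near the Fisher type bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

A finite subset of the sphere $S^{d-1}$ is a locally $k$-distance set if each of its points has at most $k$ different distances to the others. Such a set has at most $N_d(k)=\binom{d+k-1}{k}+\binom{d+k-2}{k-1}$ points. Nozaki and Shinohara showed that equality forces a tight spherical $2k$-design, which lowers the bound by one when $k,d\geq 3$.

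We fix $k\geq3$ and let $d$ grow. First, we prove a stability version of their theorem. A locally $k$-distance set with $\binom{d+k-1}{k}+\varepsilon d^{k-1}$ points is, apart from $o(d^{k-1})$ points, a $k$-distance set with almost the inner products of a tight design. Second, we lower the Fisher type bound by a power of $d$ for every $k\geq3$. For $k=3,4,5$ we obtain the bound $\binom{d+k-1}{k}+o(d^{k-1})$, and this saving has the best possible order. For general $k$ the saving has order at least $d^{\lfloor k/2\rfloor}$ and at least $d^{k-O(\log k)}$, while it cannot have order more than $d^{k-1}$. The bounds are also new for ordinary $k$-distance sets.

\section{Introduction}

Let $X$ be a finite subset of the unit sphere $S^{d-1}\subset\mathbb{R}^d$. For $x\in X$ put $A(x)=\{x\cdot y\mid y\in X,\ y\neq x\}$, and let $A(X)$ be the union of these sets. We call $X$ a {\it $k$-distance set} if $|A(X)|=k$, and a {\it locally $k$-distance set} if $|A(x)|\leq k$ for every $x\in X$. As in \cite{NS}, the largest cardinalities of such sets are written $DS^\ast_d(k)$ and $LDS^\ast_d(k)$. The centroids of the $k$-subsets of a regular simplex show that
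\begin{equation}\label{johnson}
\binom{d+1}{k}\leq DS^\ast_d(k)\leq LDS^\ast_d(k)\qquad(d\geq 2k-1).
\end{equation}
The inequality in the next theorem goes back to Delsarte, Goethals and Seidel. Its equality case for locally $k$-distance sets is the main theorem of Nozaki and Shinohara.

\begin{thm}[Fisher type inequality \cite{DGS,NS}]\label{fisher}
A locally $k$-distance set $X$ on $S^{d-1}$ satisfies
$$|X|\leq N_d(k):=\binom{d+k-1}{k}+\binom{d+k-2}{k-1}.$$
If equality holds, then $X$ is a $k$-distance set and a tight spherical $2k$-design.
\end{thm}

In the case of equality, $A(X)$ consists of the zeros $\alpha_1>\dots>\alpha_k$ of the sum $R=G_0+\dots+G_k$ of Gegenbauer polynomials. Bannai and Damerell \cite{BD} excluded tight $2k$-designs for $k,d\geq3$, so $LDS_d^\ast(k)\leq N_d(k)-1$ in this range.

Much more is known for $k=2$. Extending the work of Musin \cite{Musin}, Glazyrin and Yu \cite{GY} proved that $DS_d^\ast(2)=\binom{d+1}{2}$ for $d\geq7$, unless $d+3$ is an odd square. For $k\geq3$ there are better bounds in finitely many dimensions \cite{MN,LY}, and bounds that depend on the inner products \cite{NS,GY}. To our knowledge, $N_d(k)-1$ has remained the best bound valid in all large dimensions, even for $DS_d^\ast(k)$. On the side of designs, Glazyrin and Nozaki \cite{GN} recently excluded $2k$-designs with $N_d(k)+1$ points for large $d$.

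From now on $k\geq3$ is fixed, $d$ is sufficiently large in terms of $k$, and
$$\vartheta=\frac1{k-1}.$$
Implied constants depend only on $k$, and $o(\cdot)$ refers to $d\to\infty$, uniformly in $X$. We call $m=N_d(k)-|X|$ the {\it deficiency} of $X$. Our first result extends the equality case of Theorem \ref{fisher} from $m=0$ to almost the whole second term of $N_d(k)$.

\begin{thm}\label{stability}
There is a constant $C_k$ with the following property. Let $X$ be a locally $k$-distance set on $S^{d-1}$ of deficiency $m$, and suppose that
$$|X|\geq\binom{d+k-1}{k}+C_kd^{k-1-\vartheta}.$$
Then one can delete $O(md^{-\vartheta})$ points from $X$ to obtain a $k$-distance set whose inner products $\beta_1>\dots>\beta_k$ satisfy
$$\sum_i\beta_i=\sum_i\alpha_i,\qquad \sum_i\beta_i^2=\sum_i\alpha_i^2,\qquad \beta_i=\alpha_i+O(md^{-k-1}).$$
\end{thm}

Arithmetic arguments then give the following bounds.

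\begin{thm}\label{main}
$(\mathrm{i})$ If $k\in\{3,4,5\}$, then
$$LDS_d^\ast(k)\leq\binom{d+k-1}{k}+O(d^{k-1-\vartheta}).$$
$(\mathrm{ii})$ If $k\geq6$, then
$$LDS_d^\ast(k)\leq N_d(k)-(1-o(1))\binom{d}{\lfloor k/2\rfloor}.$$
$(\mathrm{iii})$ There is an absolute constant $C$ such that, for every $k\geq3$ and all $d\geq d_0(k)$,
$$LDS_d^\ast(k)\leq N_d(k)-d^{\,k-C\log k}.$$
\end{thm}

The set in (\ref{johnson}) has deficiency $(1+o(1))d^{k-1}/(k-2)!$, and its largest inner product does not tend to $0$. Hence the range of $m$ in Theorem \ref{stability} has the best possible order for every $k$. For $k=3,4,5$ we conclude that $N_d(k)-LDS_d^\ast(k)$ and $N_d(k)-DS_d^\ast(k)$ have order exactly $d^{k-1}$. For $k\geq6$ we do not determine this order.

For $k=3$ our bound reads $\binom{d+2}{3}+O(d^{3/2})$. Half of a tight spherical $7$-design is a three-distance set with $\binom{d+2}{3}$ points. Any further saving of order $d^2$ would therefore exclude tight $7$-designs in all large dimensions, which is an open problem.

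Section \ref{sec local} reduces the problem to $k$-distance sets. Section \ref{sec coeff} shows that a small deficiency forces exact equalities between Gegenbauer coefficients. Theorem \ref{stability} is proved in Section \ref{sec inner}, and Theorem \ref{main} in Section \ref{sec bound}.

\section{Locally distance sets and distance sets}\label{sec local}

The aim of this section is the following reduction.

\begin{thm}\label{reduction}
Let $X$ be a locally $k$-distance set on $S^{d-1}$ of deficiency $m\leq 2d^{k-1}$. Then $X$ contains a $k$-distance set $X'$ with $|X\setminus X'|=O(md^{-\vartheta})$.
\end{thm}

We begin with notation and standard facts; see \cite{DGS}. Polynomials in $\xi_1,\dots,\xi_d$ are regarded as functions on $S^{d-1}$. We put $\langle p,q\rangle=\int pq\,d\sigma$, where $\sigma$ is the invariant probability measure. Let $\Hom_j$ and $\Harm_j$ be the spaces of homogeneous and of homogeneous harmonic polynomials of degree $j$. Let $P_j$ be the space of polynomials of degree at most $j$. Then
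$$\Hom_j=\Harm_j\oplus\Hom_{j-2},\qquad P_j=\Hom_j\oplus\Hom_{j-1}.$$
Both $h_j=\dim\Harm_j$ and $N_d(j)=\dim P_j$ are $d^j/j!+O(d^{j-1})$. We abbreviate $N=N_d(k)$. A product of spaces means the span of the products of their elements. For $p\in\Harm_j$,
\begin{equation}\label{lowering}
\xi_ap-\frac{\partial_ap}{d+2j-2}\in\Harm_{j+1},\qquad \partial_ap\in\Harm_{j-1}.
\end{equation}
The Gegenbauer polynomials are $G_j=\Gamma_j-\Gamma_{j-2}$, where $\Gamma_{-1}=\Gamma_{-2}=0$ and
\begin{equation}\label{explicit}
\Gamma_j(t)=\sum_{0\leq l\leq j/2}(-1)^l\,\frac{d(d+2)\cdots(d+2j-2l-2)}{2^l\,l!\,(j-2l)!}\,t^{j-2l}.
\end{equation}
Thus $R=\Gamma_k+\Gamma_{k-1}$. By the addition formula, $G_j(x\cdot\xi)$ is the reproducing kernel of $\Harm_j$, and $G_j(1)=h_j$.

Two lemmas on dimensions are needed.

\begin{lem}[Macaulay]\label{macaulay}
Let $\bigoplus_j\mathcal{A}_j$ be the quotient of a real polynomial ring by a homogeneous ideal. For $1\leq i\leq j$,
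$$(j!\dim\mathcal{A}_j)^{1/j}\leq(i!\dim\mathcal{A}_i)^{1/i}+j.$$
\end{lem}

\begin{proof}
Let $a\geq0$ be an integer. By Macaulay's theorem \cite[Section 4.2]{BH}, $\dim\mathcal{A}_i\leq\binom{a+i-1}{i}$ implies $\dim\mathcal{A}_j\leq\binom{a+j-1}{j}$. Take $a=\lceil(i!\dim\mathcal{A}_i)^{1/i}\rceil$.
\end{proof}

For finite $Y\subset S^{d-1}$, the lemma applies to the spaces $\mathcal{A}_j=P_j|_Y$, which form the homogeneous coordinate ring of the points $(1,y)$, $y\in Y$. If $Y$ is a locally $k$-distance set, then the polynomials $\prod_{\beta\in A(y)}(y\cdot\xi-\beta)$ show that $\dim P_k|_Y=|Y|$.

\begin{lem}\label{harmonic}
For finite $Y\subset S^{d-1}$, we have $\dim P_{k-1}|_Y=O(\dim\Harm_{k-1}|_Y)$.
\end{lem}

\begin{proof}
Rotate $Y$ so that no coordinate vanishes at any of its points. Let $1\leq l<k$. The space $\Harm_{l-1}$ is spanned by the polynomials
$$\sum_{a\geq0}\frac{(-1)^a\,\xi_d^{2a+\epsilon}}{(2a+\epsilon)!}\,\nabla^{2a}q,$$
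where $\epsilon\in\{0,1\}$ and $q$ is a monomial of degree $l-1-\epsilon$ in $\xi_1,\dots,\xi_{d-1}$. Each of them omits one of $\xi_1,\dots,\xi_l$. Multiplication by $\xi_a$ maps the elements of $\Harm_{l-1}$ that omit $\xi_a$ into $\Harm_l$, and it is injective on functions on $Y$. Hence $\dim\Harm_{l-1}|_Y\leq l\dim\Harm_l|_Y$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
For $B\subset A(X)$ let $X_B=\{x\in X\mid A(x)\cap B\neq\emptyset\}$. For each $x\in X_B$ choose a monic polynomial $L_x$ of degree $k-1$ that vanishes on $A(x)\setminus B$. Let $J\subset P_{k-1}$ be the span of the functions $L_x(x\cdot\xi)$, and put $r=\dim J$. Every element of $J$ vanishes on $X\setminus X_B$. The component of $L_x(x\cdot\xi)$ in $\Harm_{k-1}$ is a nonzero multiple of $G_{k-1}(x\cdot\xi)$. Therefore
\begin{equation}\label{two sides}
\dim\Harm_{k-1}|_{X_B}\leq r,\qquad \dim P_{k-1}|_{X\setminus X_B}\leq N_d(k-1)-r.
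\end{equation}
In particular $\dim P_{k-1}|_{X_B}\leq r+N_d(k-2)$. With $\rho=r/N_d(k-1)$, Lemma \ref{macaulay} gives
$$\frac{|X_B|}{N}\leq\rho^{1+\vartheta}+o(1),\qquad \frac{|X\setminus X_B|}{N}\leq(1-\rho)^{1+\vartheta}+o(1).$$
The left sides add up to $1-o(1)$, so $\min(\rho,1-\rho)=o(1)$. Thus one of $X_B$ and $X\setminus X_B$ has $o(N)$ points, uniformly in $B$.

Call $B$ {\it rare} if $|X_B|\leq|X|/2$. By this dichotomy, a union of two rare sets is rare. Hence the union of all rare sets is rare, and from now on $B$ denotes this union. Each $\beta\in A(X)\setminus B$ lies in $A(x)$ for all but $o(N)$ points $x$, so there are at most $k$ such $\beta$. Thus $X'=X\setminus X_B$ has at most $k$ inner products. It has exactly $k$, because $|X'|>N_d(k-1)$.

It remains to bound $b=|X_B|$. By (\ref{two sides}) and the two lemmas, $b=O(r^{1+\vartheta})$. The monomials of degree at most $k$ that are not divisible by $\xi_1^2$ form a basis of $P_k$. In this basis, with any monomial order, $J$ has $r$ distinct leading monomials. Their products with $\xi_2,\dots,\xi_d$ are leading monomials of elements of $P_1J$, and each product arises at most $k$ times. Since $P_1J$ vanishes on $X'$,
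$$\frac{(d-1)r}{k}\leq\dim P_1J\leq N-|X'|=m+b.$$
Hence $d\,b^{(k-1)/k}=O(m+b)$. As $b=o(d^k)$, the term $b$ on the right can be absorbed. We obtain $b=O((m/d)^{1+\vartheta})=O(md^{-\vartheta})$.
\end{proof}

By (\ref{johnson}), the theorem applies to the largest locally $k$-distance sets. This gives an analogue of the inequality $LDS_d^\ast(2)\leq DS_d^\ast(2)+1$ of \cite{NS}.

\begin{cor}
$LDS_d^\ast(k)=DS_d^\ast(k)+O(d^{k-1-\vartheta})$.
\end{cor}

\section{Gegenbauer coefficients of large $k$-distance sets}\label{sec coeff}

Let $X$ be a $k$-distance set on $S^{d-1}$ with $n=N-m$ points and inner products $\beta_1>\dots>\beta_k$. Write
$$F(t)=\prod_{i=1}^k\frac{t-\beta_i}{1-\beta_i}=\sum_{j=0}^kf_jG_j(t).$$
Then $f_k>0$. Nozaki and Shinohara \cite[Theorem 3.2]{NS} proved that
\begin{equation}\label{positive}
|X|\leq\sum_{j:\,f_j>0}h_j.
\end{equation}
For a tight design all the $f_j$ are equal. We show that a small deficiency already forces the upper coefficients to be equal.

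\begin{thm}\label{exact}
There is a constant $C'_k$ with the following property. If $1\leq i\leq k-1$ and $m\leq h_i-C'_kd^{i-\vartheta}$, then $f_j=f_k$ whenever $\max(0,2i-k)\leq j\leq k$.
\end{thm}

For binary three-distance codes, Djaljapayan, Huang and Yu \cite{DHY} force two consecutive coefficients to be equal by an inertia argument. Our proof rests instead on Moore's lemma on flat bilinear forms \cite{Moore}, whose short proof is included below.

Let $U=\{p\in P_k\mid p|_X=0\}$, so that $\dim U=m$. Define symmetric operators $E$ and $\Phi$ on $P_k$ by
$$\langle Ep,q\rangle=\sum_{x\in X}p(x)q(x),\qquad \Phi|_{\Harm_j}=f_jI.$$
Then $E$ has kernel $U$ and image $U^\perp$. By the addition formula $\Phi Ep=\sum_xp(x)F(x\cdot\xi)$, which agrees with $p$ on $X$. Hence $E\Phi E=E$. For any polynomial $q$ put
$$\Lambda(q)=\int q\,d\sigma-f_k\sum_{x\in X}q(x),$$
and let
$$\mathcal{N}=\{p\in P_k\mid\Lambda(pP_k)=0\}=\ker(I-f_kE).$$

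\begin{lem}\label{radical}
Let $p\in P_k$.\\
$(\mathrm{i})$ $p\in\mathcal{N}$ if and only if $p\in U^\perp$ and $(\Phi-f_k)p\in U$.\\
$(\mathrm{ii})$ $\Lambda(p^2)=\|p-f_kEp\|^2+f_k\langle Ep,(\Phi-f_k)Ep\rangle$.
\end{lem}

\begin{proof}
(i) We have $\mathcal{N}\subset EP_k=U^\perp$. On $U^\perp$ the operator $E\Phi$ is the identity, so there $p-f_kEp=E(\Phi-f_k)p$.\\
(ii) Expand the square and use $\langle p,Ep\rangle=\langle Ep,\Phi Ep\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Suppose that the conclusion fails, and let $j\geq2i-k$ be the largest index with $f_j\neq f_k$. The hypothesis persists when $i$ is increased, so we may take $i=\lfloor(k+j)/2\rfloor$. Put
$$r=k-i,\qquad j_0=\min(j,k-2),\qquad s=i-j_0.$$
Then $1\leq s\leq r$. If $j=k-1$, then $i=k-1$ and $s=r=1$.

\medskip\noindent{\it Step 1: an isotropic subspace.}\quad
Since $2i-k\geq j-1$, we have $\Phi=f_kI$ on the orthogonal complement of $\Hom_{2i-k}$ in $\Hom_k$. Moreover $2i-k\leq i-1$. By Lemma \ref{radical} (i), $\mathcal{N}\cap\Hom_k$ has codimension at most $m+O(d^{i-1})$ in $\Hom_k$.

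Choose $g\in\Hom_r$ for which the map $\Harm_i\to P_k/\mathcal{N}$, $p\mapsto gp$, has the largest rank. Its kernel $V$ satisfies
\begin{equation}\label{dimV}
\dim V\geq h_i-m-O(d^{i-1}).
\end{equation}
Let $p\in V$ and $g'\in\Hom_r$. We claim that $g'p\equiv gp'\pmod{\mathcal{N}}$ for some $p'\in\Harm_i$. Otherwise, let $gp_1,\dots,gp_a$ be a basis of the image. For small $\varepsilon\neq0$, the elements $(g+\varepsilon g')p_1,\dots,(g+\varepsilon g')p_a$ and $\varepsilon^{-1}(g+\varepsilon g')p\equiv g'p$ are independent modulo $\mathcal{N}$. This contradicts the choice of $g$.

For $q\in V$ and $g''\in\Hom_r$, the claim yields
$$\Lambda(g'p\cdot g''q)=\Lambda(gp'\cdot g''q)=\Lambda(gq\cdot g''p')=0.$$
Since $\Hom_{2s}\subset\Hom_{2r}$, the space $W=\Hom_sV\subset P_k$ satisfies $\Lambda(WW)=0$.

\medskip\noindent{\it Step 2: most of $W$ lies in $\mathcal{N}$.}\quad
Let $w\in W$ and $Ew\perp P_{j_0}$. We show that $w\in\mathcal{N}$. For $j\leq k-2$ this follows at once from Lemma \ref{radical} (ii). Let $j=k-1$, and write $Ew=w_k+w_{k-1}$ with $w_l\in\Harm_l$. Now $w\in\Hom_k$ is orthogonal to $w_{k-1}$, so the same identity becomes
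$$0=\|w-f_kw_k\|^2+f_kf_{k-1}\|w_{k-1}\|^2.$$
Here $f_{k-1}>0$ by (\ref{positive}), since $m<h_{k-1}$. Thus again $w=f_kEw$. In both cases,
\begin{equation}\label{small image}
\dim W/(W\cap\mathcal{N})\leq N_d(j_0).
\end{equation}

\medskip\noindent{\it Step 3: a nonzero $p\in V$ with $P_sp\subset\mathcal{N}$.}\quad
Let $l\in\{k-1,k\}$. The forms $q$ of degree $a\leq l+s$ with $\Lambda(qV\Hom_{l+s-a})=0$, together with all forms of larger degree, span a homogeneous ideal of $\mathbb{R}[\xi_1,\dots,\xi_d]$. Let $\mathcal{A}$ be the quotient. Under the pairing $(p,q)\mapsto\Lambda(pq)$, the rank on $W\times\Hom_l$ is $\dim\mathcal{A}_l$, and the rank on $V\times\Hom_{l+s}$ is $\dim\mathcal{A}_{l+s}$. By (\ref{small image}) and Lemma \ref{macaulay},
$$\dim\mathcal{A}_{l+s}=O(d^{j_0(1+s\vartheta)})=O(d^{i-\vartheta}),$$
because $j_0(1+s\vartheta)=i-s(k-1-j_0)\vartheta$. If $C_k'$ is large, then (\ref{dimV}) gives a nonzero $p\in V$ that pairs to zero with both $\Hom_{k+s}$ and $\Hom_{k+s-1}$. Then $\Lambda(pP_{k+s})=0$, so $P_sp\subset\mathcal{N}$.

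\medskip\noindent{\it Step 4: conclusion.}\quad
We have $p\in\mathcal{N}\subset U^\perp$, so it suffices to show that $p\in U$. If $j=k-1$, then Lemma \ref{radical} (i) gives $(f_{k-1}-f_k)p\in U$. If $j\leq k-2$, then $j=i-s$. By (\ref{lowering}), $\xi_{a_1}\cdots\xi_{a_s}p$ has no harmonic component of degree less than $j$, and its component of degree $j$ is a positive multiple of $\partial_{a_1}\cdots\partial_{a_s}p$. By Lemma \ref{radical} (i), all these derivatives vanish on $X$. Euler's identity now shows that $p$ vanishes on $X$.
\end{proof}

\section{Inner products of large $k$-distance sets}\label{sec inner}

We keep the notation of Section \ref{sec coeff}. The next theorem locates the inner products, although it assumes nothing about $f_0,\dots,f_{k-3}$.

\begin{thm}\label{close}
Suppose that $m\leq d^{k-1}$ and $f_k=f_{k-1}=f_{k-2}$. Then
$$\beta_i=\alpha_i+O(md^{-k-1})\quad(1\leq i\leq k),\qquad \frac{f_{k-3}}{f_k}\leq1+o(1).$$
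\end{thm}

Assume these hypotheses, and put $D=d+2k-2$ and $\phi=f_{k-3}/f_k$. By (\ref{explicit}),
\begin{equation}\label{top}
\begin{split}
\prod_i(t-\beta_i)={}&t^k+\frac kD\,t^{k-1}-\binom k2\frac1D\,t^{k-2}\\
&+\binom k3\left(\frac{6(\phi-1)}{D(D-2)(D-4)}-\frac3{D(D-2)}\right)t^{k-3}+\cdots.
\end{split}
\end{equation}
Hence $\sum_i\beta_i^2=O(1/d)$, and so $\beta_i=O(d^{-1/2})$. Comparing the leading coefficients in the definition of $F$, we find that $g:=nf_k=1+o(1)$.

Let $\He_l$ be the monic Hermite polynomials for the weight $\exp(-\tau^2/2)$. Put $Q_l=G_l/\sqrt{h_l}$. By (\ref{explicit}), $Q_l(\tau/\sqrt d)\to\He_l(\tau)/\sqrt{l!}$ coefficientwise. In the expansion $Q_uQ_v=\sum_lc_{uv}^lQ_l$ we have $c_{uv}^0=\delta_{uv}$. If $|u-v|\leq l\leq u+v$ and $l\equiv u+v\pmod2$, then $c_{uv}^l$ tends to the corresponding coefficient for Hermite polynomials, which is positive. Otherwise $c_{uv}^l=0$.

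Write $[q]=n^{-2}\sum_{x,y\in X}q(x\cdot y)$. The addition formula gives $b_l:=[Q_l]\geq0$, and so
\begin{equation}\label{euv}
e_{uv}:=[Q_uQ_v]-\delta_{uv}=\sum_{l\geq1}c_{uv}^lb_l\geq0.
\end{equation}
For $u,v\leq k$ we have $e_{uv}=O(1)$, since $Q_u(\beta_i)=O(1)$ and $Q_u(1)Q_v(1)=O(n)$.

Let $M=E/n$ and $\Delta=M-I$, with blocks $M_{uv},\Delta_{uv}:\Harm_v\to\Harm_u$. We write $\|\cdot\|_1$ for the sum of the singular values and $\|\cdot\|_2$ for the Frobenius norm. As in \cite[Lemma 2.9]{NS}, the addition formula gives $\|M_{uv}\|_2^2=[G_uG_v]$ and $\tr M_{uu}=h_u$. Therefore
\begin{equation}\label{frobenius}
\|\Delta_{uv}\|_2^2=\sqrt{h_uh_v}\;e_{uv}.
\end{equation}
Since $\Delta_{uv}$ has rank at most $h_{\min(u,v)}$, it follows that
$$\nu_{uv}:=d^{-(u+v)/4-\min(u,v)/2}\,\|\Delta_{uv}\|_1=O(1).$$
The next two lemmas improve these bounds to $o(1)$.

\begin{lem}\label{nuclear}
If $r\in\{0,1,2\}$ and $0\leq v\leq k-r$, then $\nu_{v+r,v}=o(1)$.
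\end{lem}

\begin{proof}
First let $v=k-r$. By Lemma \ref{radical} (i), $M_{kk}-g^{-1}I$ vanishes on $U^\perp\cap\Harm_k$. It thus has rank at most $m$, and its Frobenius norm is $O(d^{k/2})$. Hence
$$\|\Delta_{kk}\|_1\leq|g^{-1}-1|h_k+O(\sqrt m\,d^{k/2})=o(d^k).$$
By Lemma \ref{radical} (ii), $g\langle p,Mp\rangle\leq\|p\|^2$ whenever $Ep\perp P_{k-3}$. So the positive semidefinite operator $M$, and with it each of its blocks, has at most $N_d(k-3)$ singular values larger than $1/g$. For $r=1,2$ this gives
$$\|\Delta_{k,k-r}\|_1\leq\frac{h_{k-r}}g+\sqrt{N_d(k-3)}\,\|\Delta_{k,k-r}\|_2=O(d^{k-r}+d^{k-3/2-r/4}).$$
This is $o(d^{k-3r/4})$, as required.

Now we descend. Let $T_a^+$ and $T_a^-$ be the parts of multiplication by $\xi_a$ that raise and lower the harmonic degree. They are adjoint to each other. The number $\langle\Delta p,q\rangle$ depends only on the product $pq$, and $\sum_a\xi_a^2=1$. Thus for $u,v<k$,
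$$\Delta_{uv}=\sum_{\epsilon,\epsilon'=\pm1}\ \sum_{a=1}^d\,(T_a^{\epsilon})^\ast\,\Delta_{u+\epsilon,v+\epsilon'}\,T_a^{\epsilon'},$$
where blocks with a negative index are zero. For $p\in\Harm_l$ with $l\leq k$, (\ref{lowering}) and Euler's identity give
$$\sum_a\|T_a^-p\|^2=\frac{l}{d+2l-2}\,\|p\|^2,\qquad \sum_a\|T_a^+p\|^2\leq\|p\|^2.$$
Insert the singular value decomposition of each block, and apply the Cauchy--Schwarz inequality to the sum over $a$. Each raised index contributes a factor $O(d^{-1/2})$, so
$$\|\Delta_{uv}\|_1=O\left(\frac{\|\Delta_{u+1,v+1}\|_1}{d}+\frac{\|\Delta_{u+1,v-1}\|_1+\|\Delta_{u-1,v+1}\|_1}{\sqrt d}+\|\Delta_{u-1,v-1}\|_1\right).$$
All the $\nu_{uv}$ are bounded, so for $r\leq2$ this implies
$$\nu_{v+r,v}=O(\nu_{v+r+1,v+1}+\nu_{v+1,v+1}+d^{-1/2}).$$
The lemma follows by downward induction on $v$, first for $r=0$ and then for $r=1,2$.
\end{proof}

\begin{lem}\label{moments}
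For $1\leq l\leq2k-2$, we have $b_l=o(1)$.
\end{lem}

\begin{proof}
Let $0\leq v\leq k-2$, and suppose that $b_l=o(1)$ for $1\leq l\leq2v$. Then $\|\Delta_{vv}\|_2=o(d^{v/2})$ by (\ref{euv}) and (\ref{frobenius}). Let $u=v+r$ with $r\in\{1,2\}$, and fix $\varepsilon>0$. Let $\Pi$ be the orthogonal projection of $\Harm_v$ onto the span of the right singular vectors of $M_{uv}$ with singular value larger than $\varepsilon d^{r/4}$. By Lemma \ref{nuclear}, $\Pi$ has rank $o(d^v)$. Hence $\|\Pi M_{vv}\Pi\|_2=o(d^{v/2})$.

Write $M_{uv}=Z_u^\ast Z_v$, where $Z_l:\Harm_l\to\mathbb{R}^X$ is the restriction map divided by $\sqrt n$. By the Cauchy--Schwarz inequality,
$$\|M_{uv}\Pi\|_2^2=\tr(Z_uZ_u^\ast\,Z_v\Pi Z_v^\ast)\leq\|M_{uu}\|_2\,\|\Pi M_{vv}\Pi\|_2=o(d^{(u+v)/2}).$$
Also $\|M_{uv}(I-\Pi)\|_2^2\leq\varepsilon^2d^{r/2}h_v$. As $\varepsilon$ is arbitrary, (\ref{frobenius}) gives $e_{uv}=o(1)$. By (\ref{euv}), $b_{2v+r}=o(1)$, which completes the induction.
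\end{proof}

\begin{proof}[Proof of Theorem \ref{close}]
Put $\kappa_u=\sqrt{h_u/h_k}$, $\gamma_u=\kappa_u(f_u/f_k-1)$ and $\gamma=\max_u|\gamma_u|$. Then $\kappa_u$ has order $d^{-(k-u)/2}$, we have $\gamma_u=0$ for $u\geq k-2$, and
\begin{equation}\label{perturbation}
\frac{F}{f_k\sqrt{h_k}}=\sum_u(\kappa_u+\gamma_u)Q_u,\qquad \frac{R}{\sqrt{h_k}}=\sum_u\kappa_uQ_u.
\end{equation}
From $F(1)=1$ we get $g^{-1}-1=m/n+O(\gamma d^{-3/2})$. Since $F$ vanishes on $A(X)$, we have $[FQ_v]=\sqrt{h_v}/n$, that is,
\begin{equation}\label{system}
\gamma_v+\sum_{u=0}^k\kappa_ue_{uv}=\kappa_v(g^{-1}-1)-\sum_{u=0}^{k-3}\gamma_ue_{uv}.
\end{equation}
By Lemma \ref{moments}, for $v\leq k-1$ the right side is
\begin{equation}\label{error}
O(md^{-k-1/2})+o(1)\,\gamma.
\end{equation}
For $v=k-1$ and $v=k-2$ all terms on the left are nonnegative. So $e_{k,k-1}$ and $e_{k,k-2}$ satisfy the bound (\ref{error}). By (\ref{euv}) the same holds for $b_1,\dots,b_{2k-1}$, and hence for all $e_{uv}$ with $u\leq k$ and $v\leq k-1$. Now (\ref{system}) shows that $\gamma$ itself satisfies (\ref{error}). Therefore
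$$\gamma=O(md^{-k-1/2})=O(d^{-3/2}).$$

In the variable $\tau=\sqrt d\,t$, both polynomials in (\ref{perturbation}) tend to $\He_k/\sqrt{k!}$, whose zeros are simple. Their coefficients differ by $O(\gamma)$, so $\sqrt d(\beta_i-\alpha_i)=O(\gamma)$. Finally, take $v=k-3$ in (\ref{system}) and drop the nonnegative sum on the left. This gives $\gamma_{k-3}\leq o(d^{-3/2})$, which means $f_{k-3}/f_k\leq1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We have $m\leq h_{k-1}+O(d^{k-3})-C_kd^{k-1-\vartheta}$. Theorem \ref{reduction} gives a $k$-distance subset of deficiency $m+O(md^{-\vartheta})$. If $C_k$ is large, then Theorem \ref{exact} with $i=k-1$ shows that $f_k=f_{k-1}=f_{k-2}$ for this subset. Thus $F/f_k$ and $R$ have the same three highest coefficients, which gives the two identities. The estimate for $\beta_i$ is Theorem \ref{close}.
\end{proof}

\section{New upper bounds for locally $k$-distance sets}\label{sec bound}

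We first record the behaviour of the $\alpha_i$. Let $\tau_1>\dots>\tau_k$ be the zeros of $\He_k$, and put $\zeta=d^{-1/2}$. By (\ref{explicit}), $\Psi(\tau,\zeta)=k!\,\zeta^kR(\zeta\tau)$ is a polynomial in $\tau$ and $\zeta$ with rational coefficients. It satisfies
$$\Psi(\tau,\zeta)=\He_k(\tau)+\zeta\He_k'(\tau)+O(\zeta^2),\qquad \Psi(-\tau,-\zeta)=(-1)^k\Psi(\tau,\zeta).$$
By the implicit function theorem, $\sqrt d\,\alpha_i=\psi_i(\zeta)$ for a convergent power series $\psi_i(\zeta)=\tau_i-\zeta+\cdots$ with algebraic coefficients. The symmetry gives $\psi_{k+1-i}(\zeta)=-\psi_i(-\zeta)$. Hence
\begin{equation}\label{symmetry}
\sqrt d\,\alpha_i\to\tau_i,\qquad \alpha_i+\alpha_{k+1-i}=-\frac2d+O(d^{-2}).
\end{equation}

\subsection{Rationality of the inner products}

Integrality and rationality conditions on large distance sets appear in \cite{Nozaki,BNS}. We need a quantitative condition that does not assume any design property. In the next two lemmas, $X$ is any $k$-distance set on $S^{d-1}$ with $|X|\geq N/2$. For $1\leq j\leq k-2$ put
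$$W_j=\{(q(\beta_1),\dots,q(\beta_k))\mid q\in\mathbb{R}[t],\ \deg q\leq j\}\subset\mathbb{R}^k.$$

\begin{lem}\label{rounding}
Fix $\eta,c>0$, and let $d$ be large in terms of $k,\eta,c$. If $z\in\mathbb{Z}^k$ has length at most $d^c$ and distance at most $d^{-j/2-\eta}$ from $W_j$, then $z\in W_j$.
\end{lem}

\begin{proof}
For distinct $x,y\in X$ put $Z(x,y)=z_i$, where $x\cdot y=\beta_i$. Let $\rho=N_d(j)$ and $\varepsilon=d^{-j/2-\eta}$, and fix an integer $L>1+(j+c)/\eta$. Let $A,B\subset X$ be disjoint sets of size $L\rho$. The integer matrix $Z_{AB}$ differs by at most $\varepsilon$ in each entry from a matrix $(q(x\cdot y))$ of rank at most $\rho$. Its $\rho$ largest singular values are at most $L\rho d^c$. The squares of the others have sum at most $(L\rho\varepsilon)^2$. By the inequality of arithmetic and geometric means,
$$|\det Z_{AB}|^{1/\rho}\leq L\rho d^c\left(\frac{L^2\rho\,\varepsilon^2}{L-1}\right)^{(L-1)/2}=d^{\,j+c-\eta(L-1)+o(1)}<1.$$
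So all these determinants vanish.

Now choose disjoint $A,B\subset X$ of the largest size for which $Z_{AB}$ is invertible. Then $|A|=|B|<L\rho$. Put $Y=X\setminus(A\cup B)$ and $Z'=Z_{YB}Z_{AB}^{-1}Z_{AY}$. The matrix $Z'$ has rank less than $L\rho$. By maximality, it agrees with $Z$ off the diagonal.

Suppose that $z\notin W_j$. Then there are $j+2$ indices on which no polynomial of degree at most $j$ interpolates $\beta_i\mapsto z_i$. Let $T_1,T_2$ be two different $(j+1)$-subsets of these indices, with interpolating polynomials $q_1,q_2$. The nonzero polynomial $q_1-q_2$ has $j$ zeros among the $\beta_i$, so $q_1(1)\neq q_2(1)$. We may therefore assume that $Z'(x,x)\neq q_1(1)$ for at least half of the points $x\in Y$. The matrix with entries
$$\bigl(Z'(x,y)-q_1(x\cdot y)\bigr)\prod_{i\notin T_1}(x\cdot y-\beta_i)\qquad(x,y\in Y)$$
is diagonal, and its rank is at least $|Y|/2\geq N/5$. As an entrywise product, it has rank at most $(L+1)N_d(j)N_d(k-j-1)=o(N)$. This is a contradiction.
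\end{proof}

For $T\subset\{1,\dots,k\}$, let $V_T(y)=\prod_{a,b\in T,\ a<b}(y_b-y_a)$.

\begin{lem}\label{height}
For $1\leq j\leq k-2$, there is a real $c_j\neq0$ such that all the numbers $c_jV_T(\beta)$ with $|T|=j+1$ are integers of absolute value at most $d^{k(j+1)/2}$.
\end{lem}

\begin{proof}
Put $\varepsilon=d^{-(j+1)/2}$. For each vector $w$ of an orthonormal basis of $W_j$, Dirichlet's theorem gives an integer $1\leq a\leq d^{O(1)}$ and $z\in\mathbb{Z}^k$ with $|aw-z|\leq\varepsilon$. These $j+1$ vectors $z$ are linearly independent, and they lie in $W_j$ by Lemma \ref{rounding}. So $W_j\cap\mathbb{Z}^k$ is a lattice of full rank in $W_j$, with covering radius $d^{O(1)}$.

Any integer vector within $\varepsilon$ of $W_j$ can be translated by this lattice to have length $d^{O(1)}$. By Lemma \ref{rounding} it lies in $W_j$. Hence the projection of $\mathbb{Z}^k$ to $W_j^\perp$ is a lattice with minimum distance at least $\varepsilon$. Its covolume is the reciprocal of that of $W_j\cap\mathbb{Z}^k$. Thus $W_j\cap\mathbb{Z}^k$ has covolume $O(\varepsilon^{-(k-j-1)})$, which is at most $d^{k(j+1)/2}$.

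This covolume is the length of the vector of maximal minors of a lattice basis. The minors are integers, and they are proportional to the Vandermonde determinants $V_T(\beta)$.
\end{proof}

\subsection{Three, four and five distances}

\begin{proof}[Proof of Theorem \ref{main} $(\mathrm{i})$]
We show that no set satisfies the hypothesis of Theorem \ref{stability}. Otherwise, the proof of that theorem gives a $k$-distance set to which Theorem \ref{close} applies. Put $y_i=\sqrt d\,(\beta_i+1/d)$. Since $\beta_i=\alpha_i+O(d^{-2})$, (\ref{symmetry}) gives
$$y_i=\tau_i+o(1),\qquad y_i+y_{k+1-i}=O(d^{-3/2}).$$
For $k=3$ put $a=1$ and $z=(1,0,-1)$. For $k=4,5$, Dirichlet's theorem gives integers $a,b$ with $1\leq a\leq d^{3/4}$ and $|ay_2/y_1-b|\leq d^{-3/4}$. Put $z=(a,b,-b,-a)$ or $z=(a,b,0,-b,-a)$, respectively. In each case $z_i=ay_i/y_1+O(d^{-3/4})$.

Lemma \ref{rounding} with $j=1$ and $\eta=1/5$ shows that $z\in W_1$. Hence the $\beta_i$ are exactly symmetric about their mean, which is $-1/D$. So the $(k-3)$-th derivative of (\ref{top}) vanishes at $-1/D$. Up to the factor $k!/6$, the value of this derivative at $-1/D$ is
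\begin{equation}\label{skew}
\frac{6(\phi-1)}{D(D-2)(D-4)}-\frac{4(D+1)}{D^3(D-2)}.
\end{equation}
Therefore $\phi=1+2(D+1)(D-4)/(3D^2)=5/3+o(1)$. This contradicts the bound $\phi\leq1+o(1)$ of Theorem \ref{close}.
\end{proof}

\subsection{Six or more distances}

Put $k'=\lfloor k/2\rfloor$. The numbers $\tau_1^2/2,\dots,\tau_{k'}^2/2$ are the zeros of the Laguerre polynomial $L_{k'}^{(-1/2)}$ or $L_{k'}^{(1/2)}$. The following result is due to Schur for $k'>12$; see \cite{Laishram} for all $k'$.

\begin{thm}[\cite{Schur,Laishram}]\label{schur}
The Galois group of $\prod_{i\leq k'}(t-\tau_i^2)$ over $\mathbb{Q}$ is the symmetric group $S_{k'}$.
\end{thm}

The second half of the next proof follows the method of Bannai and Damerell \cite{BD}.

\begin{proof}[Proof of Theorem \ref{main} $(\mathrm{ii})$]
Fix $\varepsilon>0$. Suppose that for infinitely many $d$ there is a locally $k$-distance set of deficiency at most $(1-\varepsilon)h_{k'}$. By Theorem \ref{reduction} and Theorem \ref{exact} with $i=k'$, it contains a $k$-distance set of size $(1-o(1))N$ for which all the $f_j$ are equal. For this set $\beta_i=\alpha_i$.

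By Lemma \ref{height} with $j=1$, the ratios of the differences of the $\alpha_i$ are rational. So $\alpha_i+1/D=\lambda r_i$ with $\lambda\in\mathbb{R}$ and $r_i\in\mathbb{Q}$. The second and third power sums of the numbers $\alpha_i+1/D$ are rational, since $R\in\mathbb{Q}[t]$. The second is positive. The third is nonzero, because (\ref{skew}) does not vanish for $\phi=1$. Thus $\lambda^2$ and $\lambda^3$ are rational, and so all the $\alpha_i$ are rational.

By (\ref{explicit}), the polynomial
$$\frac{2^kk!\,R(t)}{d(d+2)\cdots(d+2k'-2)}$$
has integer coefficients. Its constant term $c=\pm2^{k-k'}k!/k'!$ does not depend on $d$. Hence each $c/\alpha_i$ is an integer. By (\ref{symmetry}), the integers $c/\alpha_1+c/\alpha_k$ converge to $2c/\tau_1^2$. So $\tau_1^2$ is rational, contrary to Theorem \ref{schur}.
\end{proof}

For the last part we use Schmidt's subspace theorem.

\begin{thm}[Schmidt \cite{Schmidt}]\label{schmidt}
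Let $L_1,\dots,L_K$ be linearly independent linear forms in $K$ variables with algebraic coefficients, and let $\varepsilon>0$. The nonzero $\mathbf{x}\in\mathbb{Z}^K$ with $\prod_\mu|L_\mu(\mathbf{x})|\leq\|\mathbf{x}\|_\infty^{-\varepsilon}$ lie in finitely many proper subspaces of $\mathbb{Q}^K$.
\end{thm}

We apply it to linear forms that come from functions vanishing to high order, an idea of Corvaja and Zannier \cite{CZ}. The next lemma supplies the functions.

\begin{lem}\label{products}
Let $w=2^s$ with $s\geq1$, and let $K=(w!)^2$. There are linearly independent polynomials $\Theta_1,\dots,\Theta_K$ in $y_1,\dots,y_{2w+1}$, of degree less than $4w$ in each variable, with the following property. Each $\Theta_\mu$ is a product of polynomials $V_T$ with $2\leq|T|\leq w$. The list of the sizes $|T|$ does not depend on $\mu$, and its sum is $2sw$.
\end{lem}

\begin{proof}
For $\epsilon\in\{0,1\}$, $0\leq u<w$ and $0\leq l<s$, choose
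$$a(\epsilon,u,l)\in\{2u+\epsilon+1,\ 2u+\epsilon+2\}.$$
For each $\epsilon$, $l$ and each residue $c$ modulo $2^l$, the set $T=\{a(\epsilon,u,l)\mid u\equiv c\}$ has $w/2^l$ elements. Let $\Theta$ be the product of the corresponding $V_T$. The sizes are as stated, and the degree in each variable is less than $2\sum_lw/2^l<4w$.

Use the lexicographic order with $y_{2w+1}>\dots>y_1$. The leading monomial of $\Theta$ is $\prod_{\epsilon,u,l}y_{a(\epsilon,u,l)}^{\lfloor u/2^l\rfloor}$. This is a fixed monomial times
$$\prod_{\epsilon,u}\left(\frac{y_{2u+\epsilon+2}}{y_{2u+\epsilon+1}}\right)^{S(\epsilon,u)},$$
where the $S(\epsilon,u)$ can be chosen independently among the subsums of $\sum_l\lfloor u/2^l\rfloor$. Each nonzero term of this sum exceeds the sum of the later terms, so there are at least $u+1$ distinct subsums. The $2w$ ratios $y_{a+1}/y_a$ are multiplicatively independent. We thus obtain at least $(w!)^2$ distinct leading monomials.
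\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(\mathrm{iii})$]
By (i) and (ii), any finite set of values of $k$ can be covered by increasing $C$. So let $k$ be large. Choose $w=2^s$ with $k/40<w\leq k/20$, and put
$$r=2w+1,\qquad \ell=\lfloor w^2/10\rfloor,\qquad t=\lceil4ksw/\ell\rceil.$$
Then $2\leq t\leq k$, and $t\leq C\log k$ with an absolute constant $C$. Suppose that for infinitely many $d$ there is a locally $k$-distance set of deficiency at most $d^{k-t}$. By Theorem \ref{stability}, it contains a $k$-distance set of size $(1-o(1))N$ with
$$y_i:=\sqrt d\,\beta_i=\psi_i(\zeta)+\eta_i,\qquad \eta_i=O(d^{-t}).$$
Take $\Theta_1,\dots,\Theta_K$ from Lemma \ref{products}.

We claim that the numbers $\Theta_\mu(\tau_1,\dots,\tau_r)$ are linearly independent over $\mathbb{Q}$. Let $a\leq r$. The field $\mathbb{Q}(\tau_1,\dots,\tau_{a-1})$ is an abelian extension of $\mathbb{Q}(\tau_1^2,\dots,\tau_{a-1}^2)$. By Theorem \ref{schur}, the Galois group of $\tau_a^2,\dots,\tau_{k'}^2$ over the larger field still contains the alternating group. So $\tau_a$ has degree at least $k'-a+1\geq4w$ over that field. Hence the monomials in $\tau_1,\dots,\tau_r$ with all exponents less than $4w$ are independent over $\mathbb{Q}$, which proves the claim.

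By Lemmas \ref{height} and \ref{products}, for each $d$ there is a real $c\neq0$ such that
$$\mathbf{x}=(c\,\Theta_\mu(y))_{\mu}\in\mathbb{Z}^K,\qquad \|\mathbf{x}\|_\infty\leq d^{ksw}.$$
Since $\Theta_1(y)$ has a nonzero limit, $\mathbf{x}\neq0$ and $c=O(d^{ksw})$.

For $\lambda\in\overline{\mathbb{Q}}^K$, expand
$$\sum_\mu\lambda_\mu\,\Theta_\mu(\psi_1(\zeta)+\eta_1,\dots,\psi_r(\zeta)+\eta_r)$$
as a power series in independent variables $\zeta,\eta_1,\dots,\eta_r$. Require the vanishing of every term that has degree less than $2t\ell$ in $\zeta$ and total degree less than $\ell$ in the $\eta_i$. These are linear conditions on $\lambda$ with algebraic coefficients, and they do not depend on $d$. For large $k$ their number is at most
$$2t\ell\binom{\ell+r}{r}\leq2k\ell\left(\mathrm{e}\Bigl(\frac w{20}+1\Bigr)\right)^{2w+1}\leq\frac12\Bigl(\frac w{\mathrm{e}}\Bigr)^{2w}\leq\frac K2.$$
So there are $K/2$ independent solutions $\lambda$. Each of them satisfies $\lambda\cdot\mathbf{x}=O(d^{ksw-t\ell})$. Complete them to a basis $L_1,\dots,L_K$ of linear forms with algebraic coefficients. Since $t\ell\geq4ksw$,
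$$\prod_\mu|L_\mu(\mathbf{x})|=O(d^{K(ksw-t\ell/2)})=O(d^{-Kksw}).$$
This is at most $\|\mathbf{x}\|_\infty^{-1}$ for large $d$.

By Theorem \ref{schmidt}, one fixed nontrivial rational linear relation holds among the $\Theta_\mu(y)$ for infinitely many $d$. Letting $d\to\infty$ gives the same relation among the $\Theta_\mu(\tau_1,\dots,\tau_r)$, contrary to the claim.
\end{proof}

The constant $C$ given by this proof is large, so (iii) improves on (ii) only for large $k$. The threshold $d_0(k)$ in (iii) is not effective, because Theorem \ref{schmidt} is not. We close with the case left open by Theorem \ref{main}.

\begin{prob}
Is $LDS_d^\ast(k)\leq\binom{d+k-1}{k}+o(d^{k-1})$ for every $k\geq6$?
\end{prob}

By Theorem \ref{stability}, it is enough to exclude $k$-distance sets of deficiency $O(d^{k-1})$ whose inner products are $\alpha_i+O(d^{-2})$.

\end{document}
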